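\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{Shapley Value Fairness for Indivisible Goods:\\ Rounding Subadditive Valuations Without Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapley Value Fairness (SVF) asks that every agent receive a large fraction of her expected marginal contribution to the optimal social welfare. Bei, Lu, Wu, and Zhou proved that the best ratio for divisible goods with concave valuations is $\ln n+O(1)$, and left indivisible goods open. We show that indivisibility is asymptotically free. For all monotone subadditive valuations, a single deterministic allocation is $(1+o(1))\ln n$-SVF up to one good. This is optimal, including the leading constant, already for additive valuations. For general monotone valuations no finite ratio is possible.

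The result follows from a rounding theorem that applies to any benchmark. Suppose that every agent has an arbitrary distribution over bundles, and that each good is requested at most $\Lambda$ times in expectation. If $\Lambda\ge C(\log\log n)^2/\epsilon^4$, then one allocation gives every agent a $(1-\epsilon)/\Lambda$ fraction of her expected value, up to one good. In particular, any lottery in which every agent wins rarely can be replaced by a deterministic allocation with almost no loss to anyone. This extends the guarantee of Lenstra--Shmoys--Tardos rounding from additive to subadditive valuations, for which a loss of a factor $2$ is unavoidable at small $\Lambda$.

Finally, we separate existence from computation: for XOS valuations, finding an allocation that is $(\sqrt n/40)$-SVF up to one good requires exponential communication.
\end{abstract}

\section{Introduction}

How should resources be shared among agents who differ in how much value they can create from them? Moulin~\cite{Moulin} proposed to view the problem as a cooperative game, in which a coalition is worth the largest welfare it can produce from all the resources, and to give each agent her Shapley value~\cite{Shapley}. His solution uses money. Bei, Lu, Wu, and Zhou~\cite{BLWZ} studied the same benchmark without money. They call an allocation $\alpha$-SVF if every agent obtains a $1/\alpha$ fraction of her Shapley value. For $n$ agents and divisible goods with concave valuations, they proved that $\alpha=\ln n+1$ is always achievable and that $\ln n$ cannot be beaten. The first question they leave open is what happens for indivisible goods, such as instruments, machines, or licenses.

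With one good and two identical agents, somebody receives nothing. We therefore use the standard relaxation~\cite{CFS} and ask that each agent reach her benchmark after adding one good to her bundle. The real difficulty lies elsewhere. The proof in~\cite{BLWZ} averages the bundles that an agent would receive in different coalitions, scales the average down, and appeals to concavity. Indivisible bundles can be neither averaged nor scaled. What remains is a distribution over bundles for each agent. These distributions must be turned into one allocation that is good for all agents at once.

For additive valuations this is the classical rounding of Lenstra, Shmoys, and Tardos~\cite{LST,BD}, which costs each agent at most one good. Subadditive valuations, the broadest class without complementarities, behave much worse. Consider a large square grid with three goods in each cell. One agent has value $2$ for any bundle containing a full row, a second has value $2$ for any bundle containing a full column, and both have value $1$ for every other nonempty bundle. If they request a random row and a random column, each good is hardly ever requested. Yet every row meets every column, so in any allocation one agent has value at most $1$, even after adding a good. Thus rounding can lose a factor $2$, with only two agents and almost no contention.

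We show that this loss disappears when contention is \emph{high}. If each good is requested $\Lambda$ times in expectation, then in general an agent can hope for only a $1/\Lambda$ fraction of her value. We prove that almost exactly this fraction can be guaranteed to all agents, as soon as $\Lambda$ exceeds a very slowly growing function of $n$. The distributions behind the Shapley value have $\Lambda\approx\ln n$, well inside this regime.

\subsection{Our Results}

Our first result settles the worst-case Shapley approximation ratio for indivisible goods. For subadditive valuations there is always an allocation that is $\alpha$-SVF up to one good, where
\[
\alpha=\ln n+O\big((\ln n)^{3/4}(\ln\ln n)^{1/2}\big)
\]
(Theorem~\ref{thm:main}). No ratio below $H_n=\sum_{j\le n}1/j$ is possible, even for additive valuations, and no finite ratio is possible for general monotone valuations (Theorem~\ref{thm:lower}).

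Our main technical result is the rounding theorem behind this bound (Theorem~\ref{thm:round}). It assumes nothing about the distributions over bundles except that each good is requested at most $\Lambda$ times in expectation. It gives every agent a $(1-\epsilon)/\Lambda$ fraction of her expected value, up to one good, once $\Lambda\ge C(\log\log n)^2/\epsilon^4$. To our knowledge, it is the first rounding theorem for general fractional allocations with subadditive valuations that has a per-agent guarantee with loss $1+o(1)$. As a consequence, a lottery that gives each agent a nonempty bundle with probability at most $1/\Lambda$ can be derandomized with loss $1-\epsilon$ (Corollary~\ref{cor:lottery}).

These results are existential, and for SVF this cannot be avoided. Even for XOS valuations, any protocol that finds a $(\sqrt n/40)$-SVF allocation up to one good needs $2^{\Omega(n)}$ bits of communication (Theorem~\ref{thm:hard}). For concave valuations, in contrast, near-optimal allocations can be computed in polynomial time~\cite{BLWZ}.

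The rounding proceeds through overlapping bundles. By linear programming duality, either an agent has valuable bundles that use each good very rarely, or there are weights on the goods certifying that removing a light set costs her little. Agents of the first kind need only a negligible part of the supply. Agents of the second kind choose bundles at random and give up the goods that too many earlier agents have chosen. The obstacle is that such an agent fails with probability far above $1/n$, and one agent's choice may affect everybody. We overcome it by ordering the agents so that each has a strong influence on only a few later ones. The local lemma then controls the strong influences, and a high-moment bound under the conditioned distribution controls the weak ones. Finally, a picking game makes the bundles disjoint.

\subsection{Related Works}

The benchmark is due to Moulin~\cite{Moulin} and to Bei et al.~\cite{BLWZ}. Lemma~\ref{lem:shapley} and the additive instance in Theorem~\ref{thm:lower} adapt arguments of~\cite{BLWZ}. Ezra~\cite{Ezra} uses harmonic sampling of coalitions to obtain a tight $H_n$ guarantee for residual surplus in mechanism design.

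For subadditive valuations, Feige~\cite{Feige09} rounds any fractional allocation so that each agent keeps half of her value \emph{in expectation}. Guarantees that hold for all agents in one outcome have been studied mainly for the maximin share (MMS). The approximation factor was improved to $O(\log\log n)$ by Seddighin and Seddighin~\cite{SS} together with Feige~\cite{Feige25}, then to $O(\log^*n)$ by Li and Sun~\cite{LS}, and very recently to a constant by Feige and Fine~\cite{FF} and by Neogi, Pashkovich, and Swamy~\cite{NPS}. These proofs use that agent $i$ requests \emph{every} good with probability at most her entitlement $b_i$, where $\sum_ib_i\le1$. Any set of agents with small total entitlement then has small demand on every good. This fails for the Shapley value, where different agents compete for different goods. The factors in these results are also at least $2$. For the max-min objective, without the relaxation by one good, Chen et al.~\cite{Chen} give an $O(\sqrt n)$-approximation.

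We use several existing ideas. Lemma~\ref{lem:share} is a variant of Feige's conversion of overlapping bundles into disjoint ones~\cite{Feige25}, with unequal shares and a single added good. Lemma~\ref{lem:bid} follows the guiding-graph argument of~\cite{Feige09,SS} in the bidding form of MacRury et al.~\cite{Mac}. Cutting bundles into pieces of nearly equal value appears in~\cite{DLRV}. Dual prices along a doubly exponential sequence of scales were introduced by D\"utting, Kesselheim, and Lucier~\cite{DKL}, and the two cases of our dichotomy also appear in~\cite{FF,NPS}. Sampling short lists of bundles and applying the local lemma is familiar from the Santa Claus problem~\cite{BS,Feige08,HSS}. The main new step is Lemma~\ref{lem:local}, which handles arbitrary distributions and agent-specific weights with almost no spare capacity.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a nonempty finite set $M$ of indivisible goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. It is \emph{XOS} if it is a maximum of nonnegative additive functions; XOS valuations are subadditive. An \emph{allocation} is a tuple $(A_i)_{i\in N}$ of disjoint bundles. Leftover goods can be assigned arbitrarily without harming any guarantee. For weights $\nu:M\to\mathbb R_{\ge0}$ we write $\nu(S)=\sum_{e\in S}\nu(e)$.

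A \emph{profile} specifies a distribution $\cD_i$ over bundles for each agent $i$ in some set. Its \emph{marginals} are $x_i(e)=\Pr_{S\sim\cD_i}[e\in S]$, and its \emph{load} is $\max_e\sum_ix_i(e)$. Profiles of load at most $1$ are the feasible solutions of the configuration LP.

\subsection{Shapley Value Fairness up to One Good}

For $C\subseteq N$, let $f(C)$ be the maximum of $\sum_{i\in C}v_i(A_i)$ over all allocations. Order the agents uniformly at random, and let $C_i$ be the set of agents before $i$. The Shapley value of agent $i$ is
\[
\phi_i=\E\big[f(C_i\cup\{i\})-f(C_i)\big].
\]

\begin{definition}[SVF1]
An allocation is \emph{$\alpha$-SVF up to one good} ($\alpha$-SVF1) if for every agent $i$ there is a good $g_i\in M$ with $v_i(A_i\cup\{g_i\})\ge\phi_i/\alpha$.
\end{definition}

For subadditive valuations this implies $v_i(A_i)\ge\phi_i/\alpha-\max_ev_i(\{e\})$. Since $\phi_i\ge v_i(M)/n$, it also implies $\alpha$-proportionality up to one good.

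\subsection{Probabilistic Tools}

If $X$ is a sum of independent indicators with $\E X\le\mu$, then for all $a>0$ and all integers $D\ge1$,
\begin{equation}\label{eq:chernoff}
\Pr[X\ge\mu+a]\le\exp\Big(-\frac{a^2}{2\mu+a}\Big),\qquad \Pr[X\ge D]\le\frac{\mu^D}{D!}.
\end{equation}
McDiarmid's inequality~\cite{McD} concerns a function $F$ of independent variables that changes by at most $c_j$ when variable $j$ is changed. It states that $\Pr[F\ge\E F+a]\le\exp(-2a^2/\sum_jc_j^2)$. We also need the Lov\'asz local lemma together with its bound on conditional probabilities.

\begin{lemma}[see {\cite[Theorem 1.1]{HSS}}]\label{lem:lll}
Consider finitely many bad events, each determined by a specified subset of a family of independent variables. For any event $B$ of this form, let $\Gamma(B)$ be the set of bad events other than $B$ that share a variable with $B$. Suppose that some $x\in(0,1)$ satisfies $\Pr[E]\le x(1-x)^{|\Gamma(E)|}$ for every bad event $E$. Then the event $\cG$ that no bad event occurs has positive probability, and $\Pr[B\mid\cG]\le(1-x)^{-|\Gamma(B)|}\Pr[B]$ for every $B$.
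\end{lemma}

\section{Shapley Value Fairness for Subadditive Valuations}

In this section we determine the best worst-case ratio, and then ask whether it can be reached efficiently.

\subsection{Logarithmic Approximation for Subadditive Valuations}

\begin{theorem}[Upper Bound]\label{thm:main}
Every instance with $n\ge3$ agents and subadditive valuations has an $\alpha$-SVF1 allocation with $\alpha=\ln n+O\big((\ln n)^{3/4}(\ln\ln n)^{1/2}\big)$.
\end{theorem}

The theorem follows from a general statement, which we prove in Section~\ref{sec:round}. Throughout, let
\[
L=\lceil\log_2(4n)\rceil,\qquad k=\lceil\log_2L\rceil .
\]
We have not optimized the constants.

\begin{theorem}[Rounding]\label{thm:round}
Let $0<\epsilon\le1/2$ and $\Lambda\ge2\cdot10^7\,k^2/\epsilon^4$. Consider $n$ agents with subadditive valuations and a profile $(\cD_i)_{i\in N}$ of load at most $\Lambda$. There are an allocation $(A_i)_{i\in N}$ and goods $(g_i)_{i\in N}$ such that
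\[
v_i(A_i\cup\{g_i\})\ \ge\ \frac{1-\epsilon}{\Lambda}\cdot\E_{S\sim\cD_i}[v_i(S)]\qquad\text{for every } i\in N.
\]
\end{theorem}

To apply it, we bound the Shapley values by a profile of small load, following~\cite{BLWZ}.

\begin{lemma}\label{lem:shapley}
For any monotone valuations there is a profile of load at most $H_n$ with $\E_{S\sim\cD_i}[v_i(S)]\ge\phi_i$ for every agent $i$.
\end{lemma}
\begin{proof}
For each coalition $C$ fix an optimal allocation $O(C)$, with $O_i(C)=\emptyset$ for $i\notin C$. Let $\cD_i$ be the distribution of $O_i(C_i\cup\{i\})$. The other bundles of $O(C_i\cup\{i\})$ form an allocation to $C_i$. Hence $f(C_i\cup\{i\})-f(C_i)\le v_i(O_i(C_i\cup\{i\}))$, and taking expectations gives the bound on $\phi_i$.

Let $C^j$ be a uniformly random coalition of size $j$. Agent $i$ is in position $j$ with probability $1/n$, and in that case $C_i\cup\{i\}$ is distributed as $C^j$ conditioned on containing $i$. Since $\Pr[i\in C^j]=j/n$,
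\[
x_i(e)=\sum_{j=1}^n\frac1n\Pr\big[e\in O_i(C^j)\ \big|\ i\in C^j\big]=\sum_{j=1}^n\frac1j\Pr\big[e\in O_i(C^j)\big].
\]
The bundles $O_i(C^j)$ are disjoint, so $\sum_ix_i(e)\le H_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon=(2\cdot10^7k^2/H_n)^{1/4}$. For all but finitely many $n$ we have $\epsilon\le1/2$. Theorem~\ref{thm:round} with $\Lambda=H_n$ and the profile of Lemma~\ref{lem:shapley} then gives the ratio
\[
\frac{H_n}{1-\epsilon}\le H_n+2\epsilon H_n=\ln n+O\big((\ln n)^{3/4}(\ln\ln n)^{1/2}\big).
\]
For the remaining $n$, the same theorem with $\epsilon=1/2$ and a sufficiently large constant $\Lambda$ gives a constant ratio.
\end{proof}

Theorem~\ref{thm:round} can also be read as a statement about lotteries.

\begin{corollary}\label{cor:lottery}
Let $\epsilon$ and $\Lambda$ be as in Theorem~\ref{thm:round}, and let the valuations be subadditive. Consider a lottery over allocations in which every agent receives a nonempty bundle with probability at most $1/\Lambda$. Then some deterministic allocation gives every agent a $1-\epsilon$ fraction of her expected value, up to one good.
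\end{corollary}
\begin{proof}
For each agent, multiply the probability of every nonempty bundle by $\Lambda$, and put the remaining probability on $\emptyset$. This profile has load at most $\Lambda$, and it multiplies every expected value by $\Lambda$. Apply Theorem~\ref{thm:round}.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $n$ and every $\alpha<H_n$ there is an instance with additive valuations that has no $\alpha$-SVF1 allocation. There is an instance with two agents and monotone valuations that has no $\alpha$-SVF1 allocation for any finite $\alpha$.
\end{theorem}
\begin{proof}
Take $m$ identical goods, each worth $\beta^{n-i}$ to agent $i$, where $\beta>1$. With probability $1/i$, agent $i$ comes first among agents $1,\dots,i$, and her marginal contribution is then at least $m\beta^{n-i}(1-1/\beta)$. An $\alpha$-SVF1 allocation must therefore satisfy $|A_i|+1\ge m(1-1/\beta)/(i\alpha)$ for all $i$. Summing gives $\alpha\ge H_n(1-1/\beta)\,m/(m+n)$, which tends to $H_n$ as $m,\beta\to\infty$.

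For the second claim, take three goods and two agents who have value $1$ for $M$ and value $0$ for every other bundle. Both Shapley values are $1/2$. Some agent receives at most one good, and has value $0$ even after adding another.
\end{proof}

\subsection{Computation}

We use the communication model in which each agent knows only her own valuation and the final allocation is announced publicly. For the valuations below, value and demand queries can be answered with polynomially many bits. The lower bound therefore also applies to algorithms that use such queries.

\begin{theorem}\label{thm:hard}
Consider a randomized protocol that, for $n$ agents with XOS valuations on $O(n)$ goods, outputs a $(\sqrt n/40)$-SVF1 allocation with probability at least $2/3$. Its worst-case communication is $2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
Let $n$ be large, and choose a prime $q$ with $\sqrt{n-2}/2\le q\le\sqrt{n-2}$. Then $\sqrt n/40\le q/15$. The goods are the points of $P=\mathbb F_q^2$, a set $Q$ of $2q^2$ further goods, and one good $a_\ell$ for each of the $q^2$ nonvertical lines $\ell\subseteq P$.

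Let $\mathcal Z$ be the family of all subsets of $Q$ of size $q^2$. Alice holds $X\subseteq\mathcal Z$ and Bob holds $Y\subseteq\mathcal Z$, with $|X\cap Y|\le1$. Deciding whether $X\cap Y=\emptyset$ requires $\Omega(|\mathcal Z|)=2^{\Omega(n)}$ bits of randomized communication~\cite{KS,Raz}.

Given a public labeling of each $z\in\mathcal Z$ by a line $\ell(z)$, let $W=q^3+1$ and define
\[
v_{\rm Alice}(T)=W\max_{z\in X}\big|T\cap\big(z\cup(P\setminus\ell(z))\big)\big|,\qquad
v_{\rm Bob}(T)=W\max_{z\in Y}\big|T\cap(Q\setminus z)\big|,
\]
where an empty maximum is $0$. Each line $\ell$ is also an agent, with $v_\ell(T)=\max\{|T\cap\ell|,\,|T\cap\{a_\ell\}|\}$. Any remaining agents have zero valuations. All these valuations are XOS.

Suppose that $X\cap Y=\{z^*\}$, and let $\ell^*=\ell(z^*)$. The line agents have total value less than $W$. So in a coalition containing Alice and Bob, an optimal allocation maximizes the sum of these two agents' values. The maximum is $W(3q^2-q)$, and it is attained exactly when Alice holds $z^*\cup(P\setminus\ell^*)$ and Bob holds $Q\setminus z^*$. This leaves only the points of $\ell^*$ and the goods $a_\ell$. A line $\ell\ne\ell^*$ meets $\ell^*$ in at most one point, so $a_\ell$ alone gives that agent her best possible value. Thus agent $\ell^*$ has marginal contribution $q$ whenever Alice and Bob both precede her, and $\phi_{\ell^*}\ge q/3$. In a $(q/15)$-SVF1 allocation she has value at least $5$ after adding one good, so she holds at least $4$ points. At most $q^2/4$ lines hold that many points in any allocation.

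Alice and Bob can therefore search for $z^*$. They maintain a set of candidates, initially $\mathcal Z$. While there are more than $2q^2$ candidates, they restrict $X$ and $Y$ to the candidates, distribute the candidates evenly among the $q^2$ labels, and run the protocol $O(\log n)$ times. They keep the candidates whose line holds at least $4$ points in a majority of the runs. At most half of the labels are kept, and hence at most $3/4$ of the candidates. If $z^*$ exists, it survives a round with probability at least $1-1/n^2$. After $O(n)$ rounds, they compare $X$ and $Y$ on the remaining candidates directly. This decides disjointness with $O(n\log n)$ runs of the protocol and $O(n)$ further bits.
\end{proof}

\section{Rounding Subadditive Valuations}\label{sec:round}

We now prove Theorem~\ref{thm:round}. We first show how to make overlapping bundles disjoint. We then give two ways of choosing bundles with little overlap, and finally combine them. All valuations in this section are subadditive, and every profile has at most $n$ agents.

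\subsection{From Shared Bundles to an Allocation}

\begin{lemma}\label{lem:share}
Let $B_i\subseteq M$ and $s_i\in\{1,\frac12,\frac14,\dots\}$ satisfy $\sum_{i:\,e\in B_i}s_i\le1$ for every good $e$. Then there are disjoint bundles $A_i\subseteq B_i$ and goods $g_i$ with $v_i(A_i\cup\{g_i\})\ge s_i\,v_i(B_i)$ for all $i$.
\end{lemma}

We use a standard fact about picking games. Let $\mathcal W$ be an upward-closed family of subsets of a finite set $E$, and suppose that for every $Y\subseteq E$, either $Y$ or $E\setminus Y$ is in $\mathcal W$. If two players alternately pick elements of $E$, then the first player can ensure that her final set is in $\mathcal W$. Otherwise the second player could force his own set into $\mathcal W$, and the first could steal that strategy, since an extra element never hurts. For the same reason she still wins if her opponent may pass.

\begin{proof}[Proof of Lemma~\ref{lem:share}]
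Start with arbitrary goods $g_i$. We describe a step that doubles the smallest share, preserves the constraint on every good, and does not decrease any of the quantities $s_i\,v_i(B_i\cup\{g_i\})$. When all shares equal $1$, the bundles are disjoint and we are done.

Let $s<1$ be the smallest share, and let $I$ be the set of agents with that share. For each good $e$, pair up the agents of $I$ whose bundles contain $e$, leaving at most one unpaired. Each pair is an edge labeled $e$ in a multigraph on $I$. One endpoint of each edge will keep the good, and the other will give it up. We then double the shares of $I$. If $c$ agents of $I$ held $e$, their total share on $e$ changes from $cs$ to $2s\lceil c/2\rceil$. The number $1$ and all other shares are multiples of $2s$, so the constraint on $e$ still holds.

The edges are claimed with the help of a token. While unclaimed edges remain, the token holder claims one of her unclaimed edges and passes the token to its other endpoint. If she has no unclaimed edge, the token moves to any agent who has one.

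An agent without edges keeps her bundle. Fix an agent $i$ with at least one edge, and consider the first time she holds the token. She has lost at most one good so far. Call it $g'$, and put $g'=g_i$ if she has lost none. Let $E$ be the set of goods on her unclaimed edges, and let $P$ be the set of goods of $B_i$ that lie on none of her edges. Define
\[
\mathcal W=\Big\{Y\subseteq E:\ \max_{g\in\{g_i,g'\}}v_i(P\cup Y\cup\{g\})\ge\tfrac12v_i(B_i\cup\{g_i\})\Big\}.
\]
For every $Y\subseteq E$, the sets $P\cup Y\cup\{g_i\}$ and $P\cup(E\setminus Y)\cup\{g'\}$ cover $B_i\cup\{g_i\}$. By subadditivity, $Y$ or $E\setminus Y$ is in $\mathcal W$. From now on agent $i$ moves first, and she receives the token whenever she loses an edge. She is thus the first player in a picking game on $E$, and can secure some $Y\in\mathcal W$. Replace $B_i$ by $P\cup Y$, and replace $g_i$ by the better of $g_i$ and $g'$. Her value at most halves, while her share doubles.
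\end{proof}

\subsection{Profiles of Very Small Load}

\begin{lemma}\label{lem:bid}
Suppose that a profile has load at most $1/(2n)$ and that every bundle in the support of $\cD_i$ has value at least $u$ to agent $i$. Then there is an allocation that gives every agent value at least $u/2$.
\end{lemma}
\begin{proof}
Let $\mathcal Y$ be a distribution on $\mathbb Z_{\ge0}^M$. Each agent $i$ independently draws $S_i\sim\cD_i$ and $n$ vectors $y^1,\dots,y^n\sim\mathcal Y$. She bids $b_i(e)=1+\max_ry^r(e)$ on each $e\in S_i$, and $0$ on the other goods. Let $\Phi(\mathcal Y)$ be the distribution of the coordinatewise maximum of all bids.

If every coordinate has mean at most $1/n$ under $\mathcal Y$, then its mean under $\Phi(\mathcal Y)$ is at most $\frac1{2n}(1+n\cdot\frac1n)=\frac1n$. The map $\Phi$ is monotone in the stochastic order and continuous in total variation. Its iterates from the zero vector form an increasing sequence of distributions on integer vectors with bounded means. They therefore converge in total variation to a fixed point $\mathcal Y$.

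Draw bids using this fixed point, and give each good to its unique highest bidder, if there is one. Fix an agent $i$, with her draws $S_i,y^1,\dots,y^n$. Let $y^0$ be the maximum of the other agents' bids and of an independent copy of $b_i$. Then $y^0\sim\mathcal Y$, independently of her draws. For $0\le r\le n$, let $X_r$ be the set of goods $e\in S_i$ on which $y^r(e)$ is the unique maximum of $y^0(e),\dots,y^n(e)$. Agent $i$ wins all of $S_i\setminus X_0$.

The sets $X_r$ are disjoint, so any two of the sets $S_i\setminus X_r$ cover $S_i$. Hence at most one of them has value below $u/2$. By symmetry, $S_i\setminus X_0$ has value below $u/2$ with probability at most $1/(n+1)$. A union bound over the agents completes the proof.
\end{proof}

\subsection{Agents with Weights}

The next lemma is the core of the argument. Each agent has her own weights on the goods and is willing to give up a set of weight less than $1$. The capacity $D$ only has to make the overflow probability polynomially small in a parameter $Z$, and $Z$ can be as small as $\ln n$.

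\begin{lemma}\label{lem:local}
Let $Z\ge\max\{100,\ln n\}$ be an integer, let $1/Z\le\rho\le Z$, and put $\mu=(1+4/Z)\rho$. Let $D$ be a positive integer such that every sum of independent indicators with mean at most $\mu$ is at least $D$ with probability at most $Z^{-70}$. Consider a profile of load at most $\rho$ and weights $\nu_i$ with $\E_{S\sim\cD_i}[\nu_i(S)]\le Z$. Then there are bundles $S_i$ in the support of $\cD_i$ and subsets $T_i\subseteq S_i$ such that $\nu_i(S_i\setminus T_i)<1$ for all $i$, and every good lies in at most $D$ of the sets $T_i$.
\end{lemma}
\begin{proof}
We shorten the lists of bundles, order the agents, and then let them choose at random.

\paragraph{Step 1: Short lists.}
Condition each $\cD_i$ on $\nu_i(S)\le Z^2$. This event has probability at least $1-1/Z$, so the load is now at most $\rho'=(1+2/Z)\rho$. Every agent draws a list of $\ell=Z^5$ independent bundles. Call a good \emph{crowded} if it lies in more than $\ell\mu$ of all the drawn bundles.

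Condition on one drawn bundle $S$ of agent $i$, and let $e\in S$. The number of other drawn bundles containing $e$ has mean at most $\ell\rho'\le2\ell\rho$. For $e$ to be crowded, this number must exceed $\ell\mu-1\ge\ell\rho'+\ell\rho/Z$. By~\eqref{eq:chernoff}, this has probability at most $\exp(-\ell\rho/(5Z^2))\le\exp(-Z^2/5)$. By Markov's inequality, the crowded goods of $S$ have $\nu_i$-weight at least $1/2$ with probability at most $2Z^2e^{-Z^2/5}$. There are at most $e^ZZ^5$ drawn bundles, and $2Z^7e^{Z-Z^2/5}<1$. We can therefore fix lists in which this happens for no bundle.

Delete the crowded goods from all listed bundles. Each bundle loses weight less than $1/2$. Let $U_i$ be the union of the trimmed bundles of agent $i$. Then $\nu_i(U_i)\le Z^7$, and every good lies in at most $\ell\mu\le\Delta:=2Z^6$ trimmed bundles.

\paragraph{Step 2: The order.}
For $j\ne i$, define the influence of $j$ on $i$ as $a_{ij}=\nu_i(U_i\cap U_j)$. Then $\sum_ja_{ij}\le\Delta Z^7=2Z^{13}$. Call the influence \emph{strong} if $a_{ij}\ge\tau:=1/(64Z^{15})$. Each agent is strongly influenced by at most $2Z^{13}/\tau\le r:=Z^{30}$ agents. The other influences satisfy
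\begin{equation}\label{eq:weak}
\sum_{j:\,a_{ij}<\tau}a_{ij}^2\ \le\ 2Z^{13}\tau\ =\ \frac1{32Z^2}.
\end{equation}
By averaging, every nonempty set of agents has a member who strongly influences at most $r$ agents of that set. Repeatedly remove such a member from the set of remaining agents, and order the agents by time of removal. Each agent then strongly influences at most $r$ \emph{later} agents. Let $J_i$ be the set of earlier agents who strongly influence $i$.

\paragraph{Step 3: Strong influences.}
Every agent independently picks a uniformly random trimmed bundle from her list. Say that a good is \emph{full for $i$} if it lies in the picks of at least $D$ agents before $i$. Let $T_i$ be the pick of agent $i$ without the goods that are full for her. Every good lies in at most $D$ of the sets $T_i$. Define
\[
F_i=\nu_i\big(\{e\in U_i:\ e\text{ is full for }i\}\big).
\]
It suffices to find picks with $F_i<1/2$ for all $i$. We then take $S_i$ to be the pick of agent $i$ before trimming.

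The number of earlier picks containing a given good is a sum of independent indicators with mean at most $\ell\mu/\ell=\mu$. Hence $\E F_i\le Z^7\cdot Z^{-70}=Z^{-63}$. Let $\bar F_i$ be the conditional expectation of $F_i$ given the picks of $J_i$, and let $E_i$ be the bad event $\bar F_i>1/8$. Then $\Pr[E_i]\le8Z^{-63}\le1/(8r^2)$.

Each $E_i$ is determined by at most $r$ picks. By the choice of the order, each pick is involved in at most $r$ bad events. So an event determined by at most $2r$ picks shares a pick with at most $2r^2$ bad events. Apply Lemma~\ref{lem:lll} with $x=1/(4r^2)$, noting that $(1-x)^{2r^2}\ge1/2$. The event $\cG$ that no $E_i$ occurs has positive probability, and
\begin{equation}\label{eq:cond}
\Pr[B\mid\cG]\le2\Pr[B]\qquad\text{for every event $B$ determined by at most $2r$ picks.}
\end{equation}

\paragraph{Step 4: Weak influences.}
The variable $F_i$ may depend on all earlier picks, so we cannot apply~\eqref{eq:cond} to the event $F_i\ge1/2$. We apply it to a moment instead. Let $h=2Z$, and let $I_i$ be the indicator that $E_i$ does not occur. Expanding the power gives
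\[
F_i^h\,I_i=\sum_{e_1,\dots,e_h\in U_i}\nu_i(e_1)\cdots\nu_i(e_h)\cdot\mathbf 1\big[e_1,\dots,e_h\text{ are full for $i$, and $E_i$ does not occur}\big].
\]
Whether a good is full for $i$ depends on at most $\Delta$ picks. So each event in the sum is determined by at most $h\Delta+r\le2r$ picks. The coefficients are nonnegative and $I_i=1$ on $\cG$. Thus~\eqref{eq:cond} gives
\begin{equation}\label{eq:moment}
\E[F_i^h\mid\cG]\le2\,\E[F_i^h\,I_i].
\end{equation}

The right-hand side refers to independent picks. Fix picks of $J_i$ with $\bar F_i\le1/8$. Changing the pick of any other earlier agent $j$ changes $F_i$ by at most $a_{ij}<\tau$. By~\eqref{eq:weak} and McDiarmid's inequality, $F_i\ge1/4$ has conditional probability at most $\exp(-2\cdot\frac1{64}\cdot32Z^2)=e^{-Z^2}$. Since always $F_i\le Z^7$,
\[
\E[F_i^h\,I_i]\le4^{-h}+Z^{7h}e^{-Z^2}\le2\cdot4^{-h},
\]
where the last step uses $2\ln(4Z^7)\le Z$ for $Z\ge100$. By~\eqref{eq:moment} and Markov's inequality,
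\[
\Pr[F_i\ge1/2\mid\cG]\le2^h\cdot4\cdot4^{-h}=4\cdot4^{-Z}<e^{-Z}\le1/n.
\]
A union bound conditional on $\cG$ gives picks with $F_i<1/2$ for all $i$.
\end{proof}

\subsection{Proof of the Rounding Theorem}

Put $\eta=\epsilon/10\le1/20$. Let $d$ be the power of two with
\[
1000k^2/\eta^3\le d<2000k^2/\eta^3.
\]
The assumption on $\Lambda$ gives $d\le\eta\Lambda$. The \emph{target} of agent $i$ is $(1-\epsilon)\E_{S\sim\cD_i}[v_i(S)]/\Lambda$. An agent who values some single good at least as much as her target is satisfied by the empty bundle, so we remove her. We rescale the other valuations so that every target is $1$. Each remaining agent now values every good below $1$ and has expected value $V=\Lambda/(1-\epsilon)$.

By Lemma~\ref{lem:share}, it suffices to find bundles $B_i$ and shares $s_i\in\{1,\frac12,\frac14,\dots\}$ such that $s_i\,v_i(B_i)\ge1$ for every agent and the total share on every good is at most $1$.

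\paragraph{Step 1: Cutting bundles into pieces.}
Let $\theta=d/(1-\eta)$. From each bundle $S$ in the support of $\cD_i$, repeatedly remove an inclusion-minimal subset of value at least $\theta$, and call it a \emph{piece}. Each piece has value less than $\theta+1$, and the final remainder has value less than $\theta$. By subadditivity, $S$ has at least $(v_i(S)-\theta)/(\theta+1)$ pieces.

Give each piece of $S$ a mass equal to the probability of $S$. The total mass is at least $(V-\theta)/(\theta+1)$, and the pieces containing a good $e$ have mass at most $x_i(e)$. Normalize the masses to a distribution $\mathcal P_i$, with marginals $y_i(e)$. We have $\theta+1\le(1+3\eta)d$ and $\theta\le2d\le2\eta V$. Hence for every good $e$,
\begin{equation}\label{eq:load}
\sum_iy_i(e)\le\frac{\Lambda(\theta+1)}{V-\theta}\le\frac{(1-10\eta)(1+3\eta)}{1-2\eta}\,d\le(1-5\eta)d.
\end{equation}

\paragraph{Step 2: Classifying the agents.}
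For $u,R>0$, call agent $i$ \emph{$(u,R)$-thin} if some distribution over bundles of value at least $u$ has marginals at most $y_i(e)/R$. Consider the linear program
\[
\max\ \sum_{T:\,v_i(T)\ge u}\beta_T\qquad\text{s.t.}\quad\sum_{T\ni e}\beta_T\le y_i(e)\quad\forall e\in M,\qquad\beta\ge0.
\]
If its value is at least $R$, normalizing $\beta$ shows that $i$ is $(u,R)$-thin. So if $i$ is not $(u,R)$-thin, duality gives weights $\nu_i$ with
\begin{equation}\label{eq:dual}
\sum_ey_i(e)\,\nu_i(e)<R,\qquad\text{and}\qquad\nu_i(T)<1\ \Longrightarrow\ v_i(T)<u.
\end{equation}

Let $\gamma=\eta\theta/(k+2)$. For $0\le j\le k$ define
\[
u_j=(k+2-j)\gamma,\qquad R_j=(dL)^{2^{j+1}}.
\]
Thus $u_0=\eta\theta$, $u_k=2\gamma$, and $R_{j+1}=R_j^2$. Each $R_j$ is an integer that is at least $\max\{100,\ln n,d^2,4/\eta\}$. Call an agent \emph{robust} if she is not $(u_0,R_0)$-thin. Put every other agent in \emph{class $j$}, where $j\le k$ is the largest index for which she is $(u_j,R_j)$-thin.

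\paragraph{Step 3: Robust agents.}
Apply Lemma~\ref{lem:local} to the robust agents, with the distributions $\mathcal P_i$, the weights~\eqref{eq:dual} for $(u_0,R_0)$, and
\[
Z=R_0,\qquad\rho=(1-5\eta)d,\qquad D=\lfloor(1-\eta)d\rfloor.
\]
Here $\mu\le(1-4\eta)d$ and $D\ge(1-2\eta)d$. By~\eqref{eq:chernoff}, the probability in the hypothesis of the lemma is at most $e^{-2\eta^2d}$. This is at most $Z^{-70}$, because
\[
35\ln Z=70(\ln d+\ln L)\le70\,(8+3/\eta+3k)\le980k^2/\eta\le\eta^2d.
\]
Let $B_i$ be the set $T_i$ given by the lemma. It is obtained from a piece by deleting a set of weight less than $1$, and hence of value less than $u_0$. So $v_i(B_i)\ge\theta-\eta\theta=d$. Give each robust agent the share $s_i=1/d$. These agents meet their targets and use a total share of at most $1-\eta$ on every good.

\paragraph{Step 4: Thin agents.}
Give the agents of class $j$ the distributions that witness their thinness. By~\eqref{eq:load}, this profile has load at most $d/R_j\le R_j^{-1/2}$.

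First let $j<k$. An agent of class $j$ is not $(u_{j+1},R_{j+1})$-thin, so she has weights~\eqref{eq:dual} for that pair. Her random bundle has expected weight at most $R_{j+1}/R_j=R_j$. Apply Lemma~\ref{lem:local} to the class, with $Z=R_j$, $\rho=Z^{-1/2}$, and $D=140$. The hypothesis holds by~\eqref{eq:chernoff}, since $(2Z^{-1/2})^{140}/140!\le Z^{-70}$. We obtain bundles $B_i$ of value at least $u_j-u_{j+1}=\gamma$, and every good lies in at most $140$ of them.

Class $k$ has load at most $(dL)^{-2^k}\le2^{-L}\le1/(4n)$. Lemma~\ref{lem:bid} gives its agents disjoint bundles $B_i$ of value at least $u_k/2=\gamma$.

Thus every thin agent has a bundle of value at least $\gamma$, and every good lies in at most $140k+1$ of these bundles. Note that $\gamma\ge\eta d/(3k)\ge333k/\eta^2$. Give each thin agent the share $s\in\{1,\frac12,\frac14,\dots\}$ with $1/\gamma\le s<2/\gamma$. These agents meet their targets, and their total share on every good is at most
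\[
\frac{2(140k+1)}{\gamma}\le\frac{282k\,\eta^2}{333k}\le\eta .
\]

Together with Step 3, the total share on every good is at most $1$. Lemma~\ref{lem:share} now gives an allocation and goods $g_i$ with $v_i(A_i\cup\{g_i\})\ge1$ for every remaining agent. This proves Theorem~\ref{thm:round}.\qed

\section{Conclusion}

For indivisible goods without complementarities, the Shapley value can be approximated up to one good as well as it can for divisible goods, including the leading constant. The reason is not specific to the Shapley value: under high contention, subadditive valuations can be rounded almost as well as additive ones.

Several questions remain. We have not determined how small $\Lambda$ may be in Theorem~\ref{thm:round} as a function of $n$, or the true lower-order term in Theorem~\ref{thm:main}. We also do not know whether the order $\sqrt n$ in Theorem~\ref{thm:hard} can be matched by an efficient algorithm. Finally, it would be interesting to find one lottery that attains the ratio $(1+o(1))\ln n$ both in expectation and, up to one good, in every outcome.

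\end{document}
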